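# A Short Derivation of the Minimum Bit Energy and Wideband Slope of Fixed-Rate Transmissions under QoS Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Fixed-rate transmission over a block-fading channel under a statistical quality of service (QoS) constraint is considered. A short proof is given of the theorem of Qiao, Gursoy and Velipasalar that determines the bit energy at zero spectral efficiency and the wideband slope as the bandwidth grows. The optimization is carried out over the outage threshold, and the optimal value is enclosed between two elementary bounds. These bounds yield both quantities and show that the limiting bit energy is the minimum. The optimal rate is never differentiated, and the Taylor expansion of that rate assumed in the original proof, which is shown to fail for some fading distributions, is not needed. The same bounds also give the corresponding result in the low-power regime.

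## I. Introduction

A wireless link that carries delay-sensitive traffic has to spend little energy per bit while keeping its queue short in spite of fading. At low signal-to-noise ratio (SNR), Verdú [1] describes the energy cost by two numbers, the minimum bit energy and the wideband slope. The queueing requirement is captured by the effective capacity of Wu and Negi [2]. Gursoy *et al.* combined these notions in [3] for transmitters that adapt their rate.

Qiao, Gursoy and Velipasalar [4] treated a transmitter that does not know the channel and uses a single optimized rate. Their main result [4, Theorem 1] gives both numbers in the wideband regime. Its proof postulates a first-order Taylor expansion of the optimal rate in the inverse bandwidth and derives from it an expansion of the outage threshold. It then applies L'Hospital's rule, and cancels the unknown Taylor coefficient by passing to the limit in a stationarity equation. A further differentiation shows that the limiting bit energy is the minimum [4, Theorem 2]. The analysis was extended to estimated channels in [5] and [6]. Li *et al.* studied hybrid ARQ in [7], where an expansion of the optimal rate is again assumed. We are not aware of a proof of [4, Theorem 1] by another route.

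In this paper, we obtain both theorems from one two-sided inequality. When the threshold is held fixed, the fading distribution enters as a factor that does not depend on the bandwidth, so only an explicit elementary function has to be expanded. It then suffices to evaluate the finite-bandwidth and infinite-bandwidth problems at each other's optimal thresholds.

Comparing two problems at each other's optimizers is the classical argument behind the envelope theorems of Danskin [8] and of Milgrom and Segal [9]. Replacing the rate by the outage threshold or outage probability is also familiar, and appears for instance in [7]. Our contribution is to show that these two devices replace the calculation in [4] and remove its assumption on the optimal rate. Every step is proved below, and no envelope theorem or result of [4] is invoked.

Sections II and III set up the model and the performance measures. Section IV contains the main theorem and its complete proof. Sections V and VI give short proofs of companion results for the low-power regime and for imperfect channel knowledge, and Section VII concludes. The Appendix exhibits a channel for which the expansion assumed in [4] does not exist.

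## II. System Model

We use the model of [4]. The link has bandwidth $B$, average power $\bar P$ and noise spectral density $N_0$, and we write

$$s=\mathrm{SNR}=\frac{\bar P}{N_0B}.$$

The channel power gain $z\ge0$ is constant over each frame of $T$ seconds and is independent and identically distributed from frame to frame. It is known at the receiver only. It has a density $p_z$, so its tail

$$G(\alpha)=P\{z>\alpha\}$$

is continuous, with $G(0)=1$ and $G(\infty)=0$.

Data are sent at a fixed rate of $r$ bits/s. A frame is ON, and delivers $rT$ bits, if $r<B\log_2(1+sz)$. Equivalently, it is ON if $z$ exceeds the threshold

$$\alpha=\frac{2^{r/B}-1}{s}. \tag{1}$$

Otherwise the frame is OFF and its data remain in the buffer. Logarithms without a subscript are natural.

## III. Preliminaries – Effective Capacity and the Outage Threshold

For a QoS exponent $\theta>0$, the normalized effective capacity of this link, in bits/s/Hz, is

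$$\mathsf R_E(s)=\max_{r\ge0}\left\{-\frac{1}{\theta TB}\log\Big(1-G(\alpha)\big(1-e^{-\theta Tr}\big)\Big)\right\}. \tag{2}$$

For $\theta=0$ it is $\max_{r\ge0}rG(\alpha)/B$. We denote by $\alpha_s$ the threshold of an optimal rate. This is the quantity $\alpha_{\rm opt}$ of [4], and ties may be broken in any way.

The bit energy is $E_b/N_0=s/\mathsf R_E(s)$. Its value at zero spectral efficiency is $1/\dot{\mathsf R}_E(0)$, and the wideband slope is $\mathcal S_0=-2\dot{\mathsf R}_E(0)^2\log2/\ddot{\mathsf R}_E(0)$. As in [4], $\ddot{\mathsf R}_E(0)$ is the limit of $2(\mathsf R_E(s)-\dot{\mathsf R}_E(0)s)/s^2$. Thus, if $\mathsf R_E(s)=c_1s-c_2s^2+o(s^2)$ with $c_1,c_2>0$, then

$$\frac{E_b}{N_0}\bigg|_{\mathsf R=0}=\frac1{c_1}\qquad\text{and}\qquad \mathcal S_0=\frac{c_1^2\log2}{c_2}. \tag{3}$$

Since (1) is a bijection of $[0,\infty)$, we may maximize over $\alpha$ instead of $r$. Let

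$$\delta=\frac{\theta T\bar P}{N_0\log2},\qquad \ell_s(\alpha)=\frac{\log(1+s\alpha)}{s},\qquad \ell_0(\alpha)=\alpha.$$

Then $\theta Tr=\delta\,\ell_s(\alpha)$ and $\theta TB=(\delta\log2)/s$. The Taylor expansion of the logarithm gives

$$0\le\alpha-\ell_s(\alpha)=\tfrac12s\alpha^2+O(s^2). \tag{4}$$

Here and below, $O(\cdot)$ refers to $s\to0$ and is uniform for $\alpha$ in any bounded interval.

## IV. Bit Energy and Slope in the Wideband Regime

In this section $\bar P$ and $\theta>0$ are fixed and $B\to\infty$. Hence $\delta$ is constant and $s\to0$. The following result contains Theorems 1 and 2 of [4].

**Theorem 1.** *For any fading density, $\alpha_s$ remains bounded as $s\to0$. Let $\alpha^*$ be its limit or, more generally, any of its limit points, and let $\xi=1-G(\alpha^*)(1-e^{-\delta\alpha^*})$. Then*

$$\frac{E_b}{N_0}\bigg|_{\mathsf R=0}=\frac{E_b}{N_0}_{\min}=\frac{-\delta\log2}{\log\xi}
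\qquad\text{and}\qquad
\mathcal S_0=\frac{2\xi\log^2\xi}{(\delta\alpha^*)^2\,G(\alpha^*)\,e^{-\delta\alpha^*}}. \tag{5}$$

*Moreover, whenever $p_z(\alpha^*)=-G'(\alpha^*)$, and in particular whenever $p_z$ is continuous at $\alpha^*$,*

$$\delta\alpha^*=\log\left(1+\delta\,\frac{G(\alpha^*)}{p_z(\alpha^*)}\right). \tag{6}$$

*Proof:* For $s\ge0$, define

$$f_s(\alpha)=G(\alpha)\big(1-e^{-\delta\ell_s(\alpha)}\big),\qquad M(s)=\max_{\alpha\ge0}f_s(\alpha).$$

Each $f_s$ is continuous, takes values in $[0,1)$, vanishes at $0$ and at infinity, and is not identically zero. So the maximum exists and $0<M(s)<1$. By (2), $\alpha_s$ maximizes $f_s$ and

$$\mathsf R_E(s)=-\frac{s}{\delta\log2}\,\log\big(1-M(s)\big). \tag{7}$$

Put $g(\alpha)=\frac\delta2\alpha^2G(\alpha)e^{-\delta\alpha}$. Since $f_0-f_s=G(\alpha)e^{-\delta\alpha}\big(e^{\delta(\alpha-\ell_s(\alpha))}-1\big)$, (4) gives

$$0\le f_0(\alpha)-f_s(\alpha)=s\,g(\alpha)+O(s^2). \tag{8}$$

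Let $a$ be any maximizer of $f_0$. From $f_0(\alpha_s)\le M(0)$ and $f_s(a)\le M(s)$, we get the key inequality

$$f_0(\alpha_s)-f_s(\alpha_s)\;\le\;M(0)-M(s)\;\le\;f_0(a)-f_s(a). \tag{9}$$

By (8), the left side is nonnegative and the right side tends to zero. Hence $M(s)\le f_0(\alpha_s)\le M(0)$ and $f_0(\alpha_s)\to M(0)>0$. Because $f_0$ is continuous and vanishes at $0$ and at infinity, $\alpha_s$ remains bounded and each limit point $\alpha^*$ is a positive maximizer of $f_0$.

We may therefore take $a=\alpha^*$ in (9). Dividing by $s$ and using (8) on both sides,

$$g(\alpha_s)+O(s)\;\le\;\frac{M(0)-M(s)}{s}\;\le\;g(\alpha^*)+O(s). \tag{10}$$

If $\alpha_s\to\alpha^*$, both bounds tend to $g(\alpha^*)$. The same is true in general. Indeed, (10) holds for every limit point, including one at which $g$ equals $\liminf g(\alpha_s)$. So $g(\alpha_s)$ converges, necessarily to $g(\alpha^*)$. Thus

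$$M(s)=f_0(\alpha^*)-s\,g(\alpha^*)+o(s). \tag{11}$$

Since $1-f_0(\alpha^*)=\xi$, substituting (11) into (7) yields

$$\mathsf R_E(s)=\frac{-\log\xi}{\delta\log2}\,s-\frac{g(\alpha^*)}{\delta\xi\log2}\,s^2+o(s^2).$$

Both coefficients $c_1,c_2$ are positive because $f_0(\alpha^*)>0$, and (3) gives the two expressions in (5). By (7) and $M(s)\le M(0)$, no finite bandwidth has a smaller bit energy.

Finally, $f_0'(\alpha^*)=0$ reads $p_z(\alpha^*)(e^{\delta\alpha^*}-1)=\delta G(\alpha^*)$. The right side is positive, so $p_z(\alpha^*)>0$, and (6) follows. $\square$

*Remark:* The statement in [4] presupposes that $\alpha_s$ converges, and Theorem 1 includes that case. The proviso attached to (6) only fixes the value of the density at $\alpha^*$, without which (6) has no meaning. It is used tacitly in [4]. The expressions in (5) require no such proviso.

*Remark:* The proof identifies $\alpha^*$ as a global maximizer of $f_0$, which is useful when (6) has several roots. It also shows that the bit energy is monotone in the bandwidth, since $\ell_s(\alpha)=\int_0^\alpha du/(1+su)$ decreases with $s$.

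As an illustration, consider Rayleigh fading, for which $G(\alpha)=p_z(\alpha)=e^{-\alpha}$ and (6) gives $\alpha^*=\log(1+\delta)/\delta$. With $\bar P/N_0=10^4$, $T=2$ ms and $\theta=0.01$, we find $\alpha^*=0.8786$, a minimum bit energy of $3.11$ dB, and $\mathcal S_0=0.8345$. These values agree with those reported in [4].

## V. Bit Energy and Slope in the Low-Power Regime

Now $B$ is fixed and $\bar P\to0$, so that $\delta=\beta s$ with $\beta=\theta TB/\log2$ constant. The same argument gives [4, Theorem 3].

**Theorem 2.** *Let $\theta\ge0$ and $\mathbb E\{z\}<\infty$. Then $\alpha_s$ remains bounded as $s\to0$, and for any limit point $\alpha^*$,*

$$\frac{E_b}{N_0}\bigg|_{\mathsf R=0}=\frac{E_b}{N_0}_{\min}=\frac{\log2}{\alpha^*G(\alpha^*)}
\qquad\text{and}\qquad
\mathcal S_0=\frac{2G(\alpha^*)}{1+\beta\,(1-G(\alpha^*))}. \tag{12}$$

*The point $\alpha^*$ maximizes $\alpha G(\alpha)$. Hence $\alpha^*p_z(\alpha^*)=G(\alpha^*)$ under the same proviso as in Theorem 1.*

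*Proof:* Let $X=\ell_s(\alpha)\mathbf 1\{z>\alpha\}$, and redefine

$$f_s(\alpha)=-\frac1{\beta s}\log\mathbb E\{e^{-\beta sX}\},\qquad f_0(\alpha)=\alpha G(\alpha),$$

with $f_s=\mathbb E\{X\}$ when $\beta=0$. With $M(s)=\max f_s$, (2) becomes $\mathsf R_E(s)=sM(s)/\log2$.

Jensen's inequality gives $0\le f_s\le\mathbb E\{X\}\le f_0$, and $f_0$ vanishes at infinity because $\mathbb E\{z\}<\infty$. Since $0\le X\le\alpha$, we also have $f_s=\mathbb E\{X\}-\frac{\beta s}{2}\operatorname{var}(X)+O(s^2)$. By (4), the estimate (8) therefore holds with

$$g(\alpha)=\tfrac12\alpha^2G(\alpha)\big[1+\beta(1-G(\alpha))\big].$$

The steps from (8) to (11) use only (8), continuity, and the fact that $f_0$ is nonzero and vanishes at $0$ and at infinity. So they apply unchanged. They show that $\alpha^*$ maximizes $f_0$, that $M(s)\le M(0)$, and that (3) holds with $c_1=f_0(\alpha^*)/\log2$ and $c_2=g(\alpha^*)/\log2$. This proves (12). The last equation of the theorem is $f_0'(\alpha^*)=0$. $\square$

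*Remark:* The finite mean serves only to keep the optimal thresholds bounded. If $\alpha_s\to\alpha^*$ is assumed, as in [4], it can be dropped: letting $s\to0$ in $f_s(\alpha_s)\ge f_s(\alpha)$ shows directly that $\alpha^*$ maximizes $f_0$.

*Remark:* By Theorem 2, the minimum bit energy $\log2/\max_\alpha\alpha G(\alpha)$ does not depend on $\theta$. In [4], this is shown for Gamma densities with integer parameter. When $\theta=0$, $\mathsf R_E$ depends on $\bar P$ and $B$ only through $s$, so (12) with $\beta=0$ also covers the wideband regime without QoS constraints.

For the standard fading models there is only one limit point. The next result extends [4, Theorem 4] to both regimes and to non-integer parameters. Its proof uses the monotonicity of the generalized failure rate $\alpha p_z(\alpha)/G(\alpha)$, a device familiar from pricing theory [10].

**Corollary 1.** *Let $p_z(z)=\lambda^nz^{n-1}e^{-\lambda z}/\Gamma(n)$ with real $n,\lambda>0$, which includes all Nakagami-$m$ channels. In either regime, the equation for $\alpha^*$ has exactly one positive root, and $\alpha_s$ converges to it.*

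*Proof:* The two equations can be written as

$$\frac{e^{\delta\alpha}-1}{\delta\alpha}=\frac{G(\alpha)}{\alpha p_z(\alpha)}=\int_1^\infty t^{n-1}e^{-\lambda\alpha(t-1)}\,dt,$$

with the left side replaced by $1$ in the low-power regime. The left side is nondecreasing in $\alpha$ and the integral is strictly decreasing, so there is at most one positive root. By Theorems 1 and 2, $\alpha_s$ is bounded and each of its limit points is such a root. $\square$

## VI. Imperfect Channel Knowledge at Low Power

The divergence of the bit energy with an estimated channel [4, Theorem 6] can likewise be proved without following the optimal rate. In that setting, the fading coefficient is zero-mean complex Gaussian with variance $\gamma$. Each frame holds one pilot of energy $\mathcal E_t=\rho\bar PT$ and $TB-1$ data symbols of energy $\mathcal E_d=(1-\rho)\bar PT/(TB-1)$. A frame is ON when

$$r<C_L=\frac{TB-1}{T}\log_2\big(1+s_{\rm eff}|w|^2\big),\qquad s_{\rm eff}=\frac{\mathcal E_d\,\sigma^2}{(\gamma-\sigma^2)\mathcal E_d+N_0}.$$

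Here $w\sim\mathcal{CN}(0,1)$, and $\sigma^2=\gamma^2\mathcal E_t/(\gamma\mathcal E_t+N_0)$ is the variance of the channel estimate. The effective capacity is given by (2) with $P\{r<C_L\}$ in place of $G(\alpha)$, maximized over both $r$ and $\rho\in[0,1]$.

**Theorem 3.** *For all $\theta\ge0$ and $s>0$, we have $E_b/N_0\ge4\log2/(\gamma^2TBs)$. In particular, the bit energy tends to infinity as $\bar P\to0$ with $B$ fixed.*

*Proof:* For every $\rho$,

$$s_{\rm eff}\le\frac{\gamma^2\mathcal E_t\mathcal E_d}{N_0^2}\le\frac{(\gamma TBs)^2}{4(TB-1)}.$$

By Jensen's inequality, the objective in (2) is at most $rP\{r<C_L\}/B$. Markov's inequality and $\log(1+x)\le x$ then give

$$\frac rB\,P\{r<C_L\}\le\frac{\mathbb E\{C_L\}}{B}\le\frac{TB-1}{TB}\,\frac{s_{\rm eff}}{\log2}\le\frac{\gamma^2TB\,s^2}{4\log2}.$$

The same bound therefore holds for $\mathsf R_E(s)$. $\square$

## VII. Conclusion

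We have derived the minimum bit energy and the wideband slope of fixed-rate transmission under QoS constraints from the single inequality (9). Its sign shows that the limiting bit energy is the minimum, its limit locates the optimal threshold, and its first-order term gives the slope. The wideband expressions hold for every fading density, with no assumption on how the optimal rate varies with the bandwidth. The same inequality also settles the low-power regime.

## Appendix

### A. A Channel Whose Optimal Rate Has No Taylor Expansion

This example is not needed for any of the proofs. It shows that the assumption removed in Theorem 1 is a real restriction. Take $\delta=1$ and $G=\min\{1,u\}$, where

$$u(\alpha)=\frac{e^{-(\alpha-1)^4}}{2(1-e^{-\alpha})}.$$

The derivative $(\log u)'=4(1-\alpha)^3-1/(e^\alpha-1)$ is negative. This is clear for $\alpha\ge1$, and for $0<\alpha<1$ it follows from

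$$4(1-\alpha)^3(e^\alpha-1)\le8\alpha(1-\alpha)^3\le\tfrac{27}{32}.$$

So $u$ decreases from $\infty$ to $0$, and $G$ is the tail of a density. That density is analytic near $1$, because $u(1)<1$.

In the notation of Section IV, $f_0(\alpha)\le\frac12e^{-(\alpha-1)^4}$, with equality near $1$. Hence $1$ is the only maximizer of $f_0$, and $\alpha_s\to1$. Near $(s,\alpha)=(0,1)$, the function $\log f_s(\alpha)$ is jointly analytic, and by (8),

$$\log f_s(\alpha)=-\log2-(\alpha-1)^4-s\,q(\alpha)+s^2v(s,\alpha),\qquad q(\alpha)=\frac{\alpha^2}{2(e^\alpha-1)},$$

with $v$ analytic. Setting the derivative in $\alpha$ to zero gives $4(1-\alpha_s)^3=s\,q'(\alpha_s)+O(s^2)$. Since $q'(1)=(e-2)/(2(e-1)^2)>0$, we obtain

$$1-\alpha_s\sim\big(q'(1)\,s/4\big)^{1/3}.$$

The optimal rate equals $\frac{\bar P}{N_0\log2}\big(\alpha_s+O(s)\big)$, so it approaches its limit like $B^{-1/3}$. It therefore has no first-order expansion in $1/B$, although Theorem 1 applies in full.
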